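\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\Cl}{\mathit{C}\ell}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\tr}{tr}

\title[The Wilson--Dirac index theorem via sampling]{The index theorem of lattice Wilson--Dirac operators via sampling of eigensections}
\author{Claude}
\date{Autonomous unpublished manuscript}

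\begin{document}
\begin{abstract}
We show by a short and elementary argument that the half-signature of the massive Wilson--Dirac operator on a fine lattice in the standard torus equals the index of the twisted Dirac operator.
The argument restricts finitely many eigensections of the Dirac operator to the lattice, and then needs only Taylor's formula, discrete Fourier series and linear algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{section:1}
A numerical simulation of a gauge theory replaces the Euclidean spacetime by a finite grid, and every operator by a matrix.
The index of the Dirac operator, which governs the chiral anomaly, seems to be lost in this process, since a square matrix has index zero.
Physicists have found a substitute \cite{IIY,NN,HLN}: add the Wilson term and a mass term to the discretized Dirac operator, and take half the signature of the resulting hermitian matrix.
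The lattice index theorem says that this number is the continuum index once the grid is fine enough.

Several proofs are known.
Adams \cite{Ada} computes the continuum limit of the index density, which gives the topological side of the Atiyah--Singer formula.
Yamashita \cite{Yam} uses deformation quantization and the algebraic index theorem.
Kubota \cite{Kub}, whose formulation we follow, uses C*-algebra K-theory and the higher index theory of almost flat bundles.
The most direct proof known to us, and the closest to ours, is due to Aoki--Fukaya--Furuta--Matsuo--Onogi--Yamaguchi \cite{AFFMOY}; see \cite{APS} for its extension to domain walls.
They couple the lattice operator to the continuum one by a finite element interpolator.
Using a uniform elliptic estimate and a compactness argument, they show that the coupled family is trivial in a relative $\mathrm{K}^1$-group, so that the two spectral flows agree.
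Furuta--Matsuo \cite{FM} have recently carried out this strategy without interpolation, but for a class of integral operators on $L^2$ in place of lattice operators.

The purpose of this paper is to prove the theorem with much less.
We never pass from the lattice to the continuum: we only evaluate finitely many fixed smooth sections at the lattice points.
The elliptic estimate is read off from the trivial connection, with no curvature or commutator calculation.
The compactness argument is replaced by approximating finitely many plane waves by eigensections, and K-theory and spectral flow are replaced by straight-line homotopies of matrices.
The one result that we quote is the spectral theorem for the continuum Dirac operator.

\subsection{Statement of the theorem}
Let $d>0$ be even, let $M=\bR^d/\bZ^d$, and let $v_1,\dots,v_d$ be the standard basis of $\bR^d$.
Let $S$ be the complex spinor module, with the Clifford multiplications $c_j=c(v_j)$ and the $\bZ_2$-grading $\gamma$. Thus
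\[ c_j^*=-c_j,\qquad c_jc_l+c_lc_j=-2\delta_{jl},\qquad \gamma^*=\gamma,\qquad \gamma^2=1,\qquad \gamma c_j=-c_j\gamma. \]
The last relation implies $\tr\gamma=0$.
An operator is called even if it commutes with $\gamma$, and odd if it anticommutes with $\gamma$.

Fix a smooth hermitian vector bundle $E$ on $M$ with a hermitian connection $\nabla$, and put $\nabla_j=\nabla_{v_j}$.
The twisted Dirac operator on sections of $E\otimes S$ and its index are
\[ D^E=\sum_{j=1}^d c_j\nabla_j,\qquad \Index(D^E)=\tr(\gamma|_{\ker D^E}). \]

For a positive integer $N$, put $a=1/N$ and $\Lambda=a\bZ^d/\bZ^d\subset M$. Lattice sections form the Hilbert space
\[ \sH=\bigoplus_{x\in\Lambda}E_x\otimes S,\qquad \|u\|^2=a^d\sum_{x\in\Lambda}|u(x)|^2. \]
Define an even unitary $U_j$ on $\sH$ by letting $(U_ju)(x)$ be the parallel transport of $u(x-av_j)$ along the segment from $x-av_j$ to $x$.

\begin{defn}\label{defn:WD}
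The lattice Dirac operator, the Wilson term and the hermitian Wilson--Dirac operator are, respectively,
\begin{gather*}
D^{a,E}=\sum_{j=1}^d c_j\frac{U_j-U_j^*}{2a},\qquad W^{a,E}=\sum_{j=1}^d\frac{U_j+U_j^*-2}{2a},\\
D_W^{a,E}=D^{a,E}+\gamma W^{a,E}.
\end{gather*}
\end{defn}
All three are self-adjoint. The first is odd, and the second is even and satisfies $W^{a,E}\le 0$.

\begin{defn}
The half-signature of an invertible self-adjoint matrix $A$ is $\bfI(A)=(n_+-n_-)/2$, where $n_+$ and $n_-$ count its positive and negative eigenvalues with multiplicity.
\end{defn}

\begin{thm}\label{thm:main}
There are constants $a_0,C_0,C_1>0$, depending only on $(E,\nabla)$, with the following property. If $a=1/N\le a_0$ and
\begin{equation}\label{eq:range}
C_1a<\mu<\frac{2}{a}-C_0,
\end{equation}
then $D_W^{a,E}+\mu\gamma$ is invertible and
\[ \bfI(D_W^{a,E}+\mu\gamma)=\Index(D^E). \]
In particular, this conclusion holds for all sufficiently small $a$ in each of the following cases:
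\begin{enumerate}
\item $\mu=m/a$, where $0<m<2$ is fixed;
\item $\mu=m$, where $m>0$ is fixed.
\end{enumerate}
\end{thm}

\begin{rmk}
Cases (1) and (2) are the two assertions of the main theorem of \cite{Kub}, where (2) is stated for $m$ above a threshold.
What is new here is the proof. The range \eqref{eq:range} can also be obtained by combining that theorem with Neuberger's bound \cite{Neu}.
\end{rmk}

The proof has three steps.
In Section \ref{section:2} we embed $E$ in a trivial bundle, where $D_W^{a,E}$ becomes a bounded perturbation of a Fourier multiplier.
In Section \ref{section:3} we restrict the low eigensections of $D^E$ to $\Lambda$. They span an almost invariant subspace of $\sH$, and $D_W^{a,E}$ is large on its orthogonal complement.
In Section \ref{section:4} we use this to reverse the sign of the mass on the complement, which deforms $D_W^{a,E}+\mu\gamma$ into $\gamma(2P-1)$. Here $P$ is the projection onto the subspace, and the half-signature of the last matrix is visibly the index.
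Section \ref{section:5}, which is not needed for Theorem \ref{thm:main}, records the real version.

Several of the ideas have a history.
That continuum zero modes should reappear as low modes on the lattice is an old picture in physics \cite{IIY,NN}.
The symbol calculation in Section \ref{section:2} is standard. It underlies the bounds of \cite{HJL,Neu}, and symbol estimates of this kind give the resolvent convergence in \cite{CGJ,Nak}. A flat model is also the starting point of the elliptic estimate in \cite{FM}.
We take from \cite{Neu} the device of reaching all $0<m<2$ from a single bound at $m=1$.
Finally, cutting at a spectral subspace of a Dirac operator in order to express an index as a half-signature is the idea of the spectral localizer of Loring and Schulz-Baldes \cite{LS}.

\section{Wilson--Dirac operator as a perturbed Fourier multiplier}\label{section:2}
From now on we abbreviate $H=D_W^{a,E}$, $D^a=D^{a,E}$ and $W=W^{a,E}$.
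The goal of this section is a pair of lower bounds for $H$, both inherited from the trivial connection.

\subsection{Comparison with the trivial connection}
Fix a smooth isometric embedding $E\subset M\times\bC^n$.
For instance, take $\xi\mapsto(\rho_i\tau_i\xi)_i$, where the $\tau_i$ are finitely many unitary local trivializations and the $\rho_i$ are subordinate smooth functions with $\sum\rho_i^2=1$.
Then $\sH$ is a subspace of the space $\sH_0$ of all functions $\Lambda\to\bC^n\otimes S$.
Let $H_0$ be the Wilson--Dirac operator on $\sH_0$ for the trivial connection. It is given by Definition \ref{defn:WD} with $U_j$ replaced by the plain shift $(T_ju)(x)=u(x-av_j)$.

\begin{lem}\label{lem:compare}
There is $C_0>0$, independent of $a$, such that $\|Hu-H_0u\|\le C_0\|u\|$ for all $u\in\sH$.
\end{lem}
\begin{proof}
By the Leibniz rule, $\partial_j-\nabla_j$ is a bundle map $E\to M\times\bC^n$. Let $\alpha>0$ bound the norms of these $d$ maps.
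A parallel section $\xi(t)$ along a line in the direction $\pm v_j$ has constant length and satisfies $|\xi'(t)|\le\alpha|\xi(t)|$ as a $\bC^n\otimes S$-valued function.
Hence $|\xi(a)-\xi(0)|\le\alpha a|\xi(0)|$, which gives
\[ \|U_j^{\pm1}u-T_j^{\pm1}u\|\le\alpha a\|u\|. \]
By Definition \ref{defn:WD}, we may take $C_0=2d\alpha$.
\end{proof}

\subsection{Two lower bounds}
Every $u\in\sH_0$ has a discrete Fourier expansion
\[ u(x)=\sum_k e^{2\pi ik\cdot x}\hat u(k),\qquad \hat u(k)=a^d\sum_{x\in\Lambda}e^{-2\pi ik\cdot x}u(x), \]
where $k$ runs over $\bZ^d\cap(-N/2,N/2]^d$, and $\|u\|^2=\sum_k|\hat u(k)|^2$.

\begin{prp}\label{prp:bounds}
For all $u\in\sH$ we have
\begin{align}
\|(H+a^{-1}\gamma)u\|&\ge(a^{-1}-C_0)\|u\|,\label{eq:heavy}\\
\|Hu\|&\ge4\Big(\sum_k|k|^2|\hat u(k)|^2\Big)^{1/2}-C_0\|u\|.\label{eq:elliptic}
\end{align}
\end{prp}
\begin{proof}
Put $\theta_j=2\pi ak_j\in(-\pi,\pi]$ and $b_j=1-\cos\theta_j\ge0$.
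For $m\in\bR$, the operator $aH_0+m\gamma$ multiplies $\hat u(k)$ by the self-adjoint matrix
\[ -\sum_j ic_j\sin\theta_j+\gamma\Big(m-\sum_jb_j\Big). \]
The $ic_j$ and $\gamma$ are anticommuting involutions, so the square of this matrix is a scalar.
Since $\sin^2\theta_j=2b_j-b_j^2$ and $(\sum b_j)^2\ge\sum b_j^2$, this scalar satisfies
\[ \sum_j\sin^2\theta_j+\Big(m-\sum_jb_j\Big)^2\ge m^2+2(1-m)\sum_jb_j. \]
For $m=1$ the right hand side is $1$.
For $m=0$ it is $4\sum_j\sin^2(\theta_j/2)\ge16a^2|k|^2$, because $|\sin(\theta_j/2)|\ge|\theta_j|/\pi$.
This proves both inequalities for $H_0$ without the term $C_0\|u\|$. Now apply Lemma \ref{lem:compare}.
\end{proof}

\section{Sampling the low eigensections}\label{section:3}
Here we split $\sH$ into a part that comes from the continuum and a part on which $H$ is large.

We use the spectral theorem for self-adjoint elliptic operators on a closed manifold \cite[Chapter III, Theorem 5.8]{LM}.
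It says that the eigenvalues of $D^E$ are real and discrete, that its eigenspaces are finite dimensional and consist of smooth sections, and that they span a dense subspace of $L^2(M,E\otimes S)$.
For $\lambda\ge0$, let $\cV_\lambda$ be the sum of the eigenspaces with eigenvalue in $[-\lambda,\lambda]$.
As $\gamma$ exchanges the eigenspaces of opposite nonzero eigenvalues, it preserves $\cV_\lambda$ and
\begin{equation}\label{eq:trace}
\tr(\gamma|_{\cV_\lambda})=\Index(D^E).
\end{equation}

For a smooth section $\phi$ of $E\otimes S$, let $r\phi=\phi|_\Lambda\in\sH$. The map $r$ commutes with $\gamma$, and the convergence of Riemann sums gives
\begin{equation}\label{eq:Riemann}
\langle r\phi,r\psi\rangle\to\langle\phi,\psi\rangle_{L^2}\qquad(a\to0).
\end{equation}
Let $P$ be the orthogonal projection of $\sH$ onto $r\cV_\lambda$, and put $Q=1-P$. Both projections are even.

\subsection{Almost invariance}
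The first point is that $H$ is nearly block diagonal for this splitting, with an odd block on $P\sH$.

\begin{lem}\label{lem:low}
Fix $\lambda$, and put $H'=PD^aP+QHQ$. There is $C_1>0$ such that, for all sufficiently small $a$,
\[ \tr(\gamma P)=\Index(D^E)\qquad\text{and}\qquad\|H-H'\|\le C_1a. \]
\end{lem}
\begin{proof}
Apply \eqref{eq:Riemann} to an orthonormal basis of $\cV_\lambda$. For small $a$, it gives $\|\phi\|_{L^2}\le2\|r\phi\|$ for all $\phi\in\cV_\lambda$.
So $r\colon\cV_\lambda\to P\sH$ is an isomorphism commuting with $\gamma$, and the first claim follows from \eqref{eq:trace}.

Taylor's formula in a parallel frame along the $j$-th direction gives
\[ \|U_j^{\pm1}r\phi-r\phi\pm a\,r\nabla_j\phi\|\le\frac{a^2}{2}\sup_M|\nabla_j^2\phi|. \]
Since all norms on $\cV_\lambda$ are equivalent, there is a constant $C$ such that
\[ \|D^ar\phi+rD^E\phi\|+\|Wr\phi\|\le Ca\|r\phi\|\qquad(\phi\in\cV_\lambda) \]
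for small $a$. (With the shifts chosen as in \cite{Kub}, $D^a$ approximates $-D^E$. The sign plays no role.)
We have $QrD^E\phi=0$, because $D^E$ preserves $\cV_\lambda$. Therefore $\|QD^aP\|\le Ca$ and $\|WP\|\le Ca$.
The second claim now follows from
\[ H-H'=\gamma PWP+QHP+(QHP)^*,\qquad QHP=QD^aP+\gamma QWP. \qedhere \]
\end{proof}

\subsection{The gap on the complement}
A vector orthogonal to many sampled eigensections must have high frequency, and then \eqref{eq:elliptic} applies.

\begin{lem}\label{lem:high}
There is $\lambda\ge0$ such that, for all sufficiently small $a$,
\[ \|Hu\|\ge(C_0+2)\|u\|\qquad\text{for all }u\in Q\sH. \]
\end{lem}
\begin{proof}
Put $L=C_0+1$, and let $p(x)$ be the orthogonal projection of $\bC^n\otimes S$ onto $E_x\otimes S$.
List as $\phi_1,\dots,\phi_J$ the smooth sections $e^{2\pi ik\cdot x}p(x)\xi$, where $k\in\bZ^d$ satisfies $|k|\le L$ and $\xi$ runs over an orthonormal basis of $\bC^n\otimes S$.
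This list does not depend on $a$.
If $N>2L$ and $u\in\sH$, then $u(x)=p(x)u(x)$ gives
\[ \sum_{|k|\le L}|\hat u(k)|^2=\sum_{l=1}^J|\langle r\phi_l,u\rangle|^2. \]

By density, we can choose $\lambda$ and $\psi_1,\dots,\psi_J\in\cV_\lambda$ with $\sum_l\|\phi_l-\psi_l\|_{L^2}^2<3/4$.
By \eqref{eq:Riemann}, also $\sum_l\|r(\phi_l-\psi_l)\|^2<3/4$ for small $a$.
If $u\in Q\sH$, then $u$ is orthogonal to every $r\psi_l$, and so
\[ \sum_{|k|\le L}|\hat u(k)|^2=\sum_{l=1}^J|\langle r(\phi_l-\psi_l),u\rangle|^2\le\frac34\|u\|^2. \]
Hence $\sum_k|k|^2|\hat u(k)|^2\ge L^2\|u\|^2/4$. By \eqref{eq:elliptic} we obtain $\|Hu\|\ge(2L-C_0)\|u\|=(C_0+2)\|u\|$.
\end{proof}

\section{Wilson--Dirac index theorem as a homotopy of matrices}\label{section:4}
What remains is linear algebra.
We write $A\sim B$ if $A$ and $B$ are joined by a path of invertible self-adjoint matrices. No eigenvalue crosses zero along such a path, so $A\sim B$ implies $\bfI(A)=\bfI(B)$.

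\subsection{Two straight-line homotopies}
We say that $A$ is \emph{bounded below by $g$} if $\|Au\|\ge g\|u\|$ for all $u$.

\begin{lem}\label{lem:linear}
The following hold for self-adjoint operators on a finite dimensional Hilbert space with a grading $\gamma$.
\begin{enumerate}
\item If $A$ is bounded below by $g$ and $\|B-A\|<g$, then $A\sim B$.
\item If $X$ is odd, $Y$ is even and $Y\ge g>0$, then $X\pm\gamma Y$ is bounded below by $g$, and $X\pm\gamma Y\sim\pm\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the segment from $A$ to $B$ consists of injective operators by the triangle inequality.
In (2), $\gamma X$ is skew-adjoint, so
\[ \operatorname{Re}\langle\pm\gamma u,(X\pm\gamma Y)u\rangle=\langle u,Yu\rangle\ge g\|u\|^2. \]
This gives the lower bound. Every operator on the segment from $X\pm\gamma Y$ to $\pm\gamma$ has the same form, with $g$ replaced by $\min(g,1)$, and is therefore invertible.
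\end{proof}

\subsection{Proof of the main theorem}\label{section:4.2}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C_0$ from Lemma \ref{lem:compare}, then $\lambda$ from Lemma \ref{lem:high}, then $C_1$ from Lemma \ref{lem:low}.
Let $a$ be so small that the last two lemmas apply, that $\varepsilon:=C_1a<1/2$, and that $a^{-1}>C_0+1$.
We claim that, for every $\mu$ in the range \eqref{eq:range},
\begin{equation}\label{eq:homotopy}
H+\mu\gamma\sim\gamma P-\gamma Q.
\end{equation}
This proves the theorem. Indeed, $\gamma P-\gamma Q=\gamma(2P-1)$ is a self-adjoint involution and $\tr\gamma=0$ on $\sH$, so Lemma \ref{lem:low} gives
\[ \bfI(H+\mu\gamma)=\tfrac12\tr\big(\gamma(2P-1)\big)=\tr(\gamma P)=\Index(D^E). \]

Suppose first that $\varepsilon<\mu\le C_0+1$. We examine the two blocks of $H'+\mu\gamma$.

On $P\sH$ the block is $PD^aP+\mu\gamma$. By Lemma \ref{lem:linear} (2), it is bounded below by $\mu$ and is homotopic to $\gamma$.

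On $Q\sH$ the operator $H'$ equals $QHQ$, and it is bounded below by $C_0+2-\varepsilon$ by Lemmas \ref{lem:low} and \ref{lem:high}.
So $QHQ+t\gamma$ is bounded below by $1-\varepsilon$ on $Q\sH$ whenever $|t|\le\mu$, and we may reverse the mass there:
\[ QHQ+\mu\gamma\ \sim\ QHQ-\mu\gamma=QD^aQ-\gamma(\mu-QWQ)\ \sim\ -\gamma. \]
The last step is Lemma \ref{lem:linear} (2), which applies because $W\le0$.

Thus $H'+\mu\gamma\sim\gamma P-\gamma Q$, and $H'+\mu\gamma$ is bounded below by $\min(\mu,1-\varepsilon)>\varepsilon$.
Since $\|H-H'\|\le\varepsilon$, Lemma \ref{lem:linear} (1) gives \eqref{eq:homotopy}.

Suppose next that $C_0<\mu<2/a-C_0$, that is, $|\mu-a^{-1}|<a^{-1}-C_0$.
By \eqref{eq:heavy} and Lemma \ref{lem:linear} (1), we have $H+\mu\gamma\sim H+a^{-1}\gamma$.
The value $\mu=C_0+1$ lies in this range as well as in the previous one, so \eqref{eq:homotopy} holds here too.
The two ranges together cover \eqref{eq:range}.

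Finally, both $\mu=m/a$ with $0<m<2$ and $\mu=m>0$ satisfy \eqref{eq:range} for all small $a$. This gives cases (1) and (2).
\end{proof}

\section{Generalization to the real and Clifford-equivariant index}\label{section:5}
The homotopy \eqref{eq:homotopy} is explicit, so it respects additional symmetries.
We illustrate this with the real setting, which is also studied in \cite[Section 5]{Kub} and \cite{AFFMOY}. The version for families considered in \cite{Kub} is not treated here.

Let $d\ge1$ be arbitrary, and let $E$ be a real vector bundle with a metric connection.
Let $S$ be a finite dimensional graded Euclidean space with operators $c_j$ as in Section \ref{section:1}.
Suppose that $S$ also carries odd symmetric involutions $e_1,\dots,e_q$ which anticommute with one another and with every $c_j$.
Then $\ker D^E$ and $\sH$ are graded modules over the Clifford algebra $\Cl_{q,0}$ generated by the $e_i$.
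The Clifford index of $D^E$ is the class of $\ker D^E$ in the Atiyah--Bott--Shapiro group \cite{ABS}, that is, the Grothendieck group of graded $\Cl_{q,0}$-modules modulo those that extend to graded $\Cl_{q+1,0}$-modules.

\begin{thm}
There are $a_0,C_0,C_1>0$ such that the following holds for $a\le a_0$ and $\mu$ in the range \eqref{eq:range}.
There is a graded submodule $\sK\subset\sH$ which represents the Clifford index of $D^E$, and $D_W^{a,E}+\mu\gamma$ is joined to $\gamma|_{\sK}\oplus(-\gamma)|_{\sK^\perp}$ by a path of invertible real symmetric matrices anticommuting with every $e_i$.
\end{thm}
\begin{proof}
The proof of \eqref{eq:homotopy} uses neither the parity of $d$ nor the irreducibility of $S$, so it applies to the complexifications of $E$ and $S$.
The space $\cV_\lambda$ is preserved by complex conjugation and by the $e_i$, and $r$ commutes with these maps.
Hence $P$ is real and commutes with the $e_i$, and all the segments in Section \ref{section:4.2} consist of real matrices anticommuting with the $e_i$.

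Let $\sK$ be the real part of $P\sH$. Through $r$, it is isomorphic as a graded module to the real part of $\cV_\lambda$.
On the orthogonal complement of $\ker D^E$ in $\cV_\lambda$, the operator $D^E/|D^E|$ is an additional real Clifford generator. So $\sK$ and $\ker D^E$ have the same class.
\end{proof}

\end{document}
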